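\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Notation and conventions}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\length}{length}
\newcommand{\Tor}{\underline{\mathrm{Tor}}}
\newcommand{\Bor}{\underline{\mathrm{Bor}}}
\newcommand{\Aut}{\underline{\mathrm{Aut}}}
\newcommand{\Isom}{\underline{\mathrm{Isom}}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\fg}{\mathfrak{g}}
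\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Grothendieck--Serre over semilocal Dedekind rings via common maximal tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Nisnevich and Guo, a torsor under a reductive group scheme over a semilocal Dedekind ring is determined by its generic fiber. We give a short proof that uses neither Bruhat--Tits theory nor patching. The main point is that two reductive models of the same group have a maximal torus in common. For a quasi-split group over a discrete valuation ring, we find this torus by minimizing a length over the Borel subgroups. Regular elements of the Lie algebra then give the general case. Hence every generically trivial torsor reduces to a generically trivial torsor under a torus, and for tori the theorem is elementary. The same method shows that reductive models are unique.
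\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The following conjecture grew out of remarks made by Serre \cite{Ser58} and Grothendieck \cite{Gro58} in the Chevalley seminar of 1958.

\begin{conj}[Grothendieck--Serre]\label{conj}
Every generically trivial torsor under a reductive group scheme over a regular local ring is trivial.
\end{conj}

The purpose of this article is to give a simple proof of its semilocal form in dimension one, which is the main theorem of \cite{Guo22}.

\begin{thm}[Nisnevich, Guo]\label{main}
Let $R$ be a semilocal Dedekind ring, $K$ its total ring of fractions, and $G$ a reductive $R$-group scheme. Two $G$-torsors over $R$ that are isomorphic over $K$ are isomorphic over $R$. That is,
\[
H^1_{\et}(R,G)\to H^1_{\et}(K,G)\qquad\text{is injective.}
\]
\end{thm}

We recall the results that bear on Theorem \ref{main}.
\begin{enumerate}[label=(\roman*)]
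\item Colliot-Th\'el\`ene and Sansuc \cite{CTS87} proved Conjecture \ref{conj} for tori.
\item Nisnevich \cite{Nis84} treated discrete valuation rings, relying on an argument of Tits in the complete case. Panin and Stavrova \cite{PS16} treated semilocal Dedekind domains for simply connected groups under an isotropy condition. Guo \cite{Guo22} completed Nisnevich's argument and proved Theorem \ref{main} in general.
\item Guo \cite{Guo24} and Guo--Liu \cite[Appendix~A]{GL23} extended the method to valuation rings and to semilocal Pr\"ufer domains.
\item Zidani \cite{Zid25} obtained a simplified proof of Theorem \ref{main}. It proceeds by patching and approximation in the framework of Bruhat--Tits group schemes.
\item In higher dimension, Fedorov and Panin \cite{FP15} proved the conjecture for rings containing an infinite field, and Liu \cite{Liu26} recently proved it for all unramified regular local rings. The latter article also surveys the intermediate results.
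\end{enumerate}

The proof in \cite{Guo22} has two halves. The first establishes the formula $\prod_vG(K_v)=G(K)\prod_vG(R_v)$, where $R_v$ and $K_v$ are the completions at the maximal ideals. It starts from an open normal subgroup constructed by Harder \cite{Har68} and treats split tori, unipotent radicals and anisotropic groups in turn. Patching then reduces the theorem to a complete base. The second half passes to a semisimple anisotropic group and studies its Galois-stable parahoric subgroups. Both halves depend on Bruhat--Tits theory.

We replace all of these steps by one statement.

\begin{thm}[Theorem \ref{common}]\label{intro-common}
For reductive group schemes $G_1$ and $G_2$ over a semilocal Dedekind domain with the same generic fiber $H$, some maximal torus of $H$ extends to a maximal torus of both $G_1$ and $G_2$.
\end{thm}

Applied to $G$ and its twist by a generically trivial torsor $E$, this reduces $E$ to a generically trivial torsor under a maximal torus (Proposition \ref{reduction}). The case of tori takes a few lines (Proposition \ref{tori}).

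Theorem \ref{intro-common} rests on two observations. First, over a discrete valuation ring and for quasi-split $H$, a Borel subgroup that minimizes a certain length has a Borel subgroup opposite to it in both models. Their intersection is the required torus (Proposition \ref{quasisplit}). Second, for adjoint groups, a common torus is provided by any element of $\Lie G_1\cap\Lie G_2$ with unit discriminant. If the residue field is infinite, such an element exists as soon as a certain polynomial has nonzero reduction, and this can be checked after an extension that splits the group. If the residue field is finite, the group is already quasi-split over the completion (Proposition \ref{complete}). Approximating one vector of the Lie algebra then gives the semilocal statement.

Several ingredients have precedents. The description of maximal tori by regular elements in \S\ref{sec-regular} is Grothendieck's \cite[XIII, XIV]{SGA3}. The idea of approximating maximal tori goes back to Harder \cite{Har68} and is also used in \cite{Nis84,Guo22}. The argument for tori in \S\ref{sec-tori} is standard. Over a complete base, the existence of a common torus is a form of the Cartan decomposition \cite{IM65}, or of the fact that two points of a building lie in one apartment \cite{BT72}. Alper, Halpern-Leistner and Heinloth \cite{AHH21} proved that decomposition without buildings, for all residue fields, by extending equivariant torsors across the origin of the surface $st=\pi$; see also \cite[\S6.2]{BCS25}. They point out that it may fail over a noncomplete base. We do not use any of these decomposition theorems. To our knowledge, the proof of Theorem \ref{intro-common} given here and the resulting route to Theorem \ref{main} are new.

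\begin{conv}\label{conv}
Reductive groups have connected fibers, and torsors are right torsors for the \'etale topology. A semilocal Dedekind ring is a finite product of fields and of one-dimensional semilocal Dedekind domains, and Theorem \ref{main} is vacuous for fields. So from now on $R$ is such a domain and $K$ is its fraction field. Recall that such domains are principal.

We use the following standard facts about a reductive group scheme $G$ over a ring $A$. No case of Conjecture \ref{conj} is assumed.
\begin{enumerate}[label=(\alph*)]
\item\label{f-tori} The maximal tori of $G$ are parametrized by a smooth affine $A$-scheme $\Tor(G)$, which equals $\Tor(G^{\mathrm{ad}})$. Any two of them are conjugate \'etale locally. For a maximal torus $T$, the Weyl group $N_G(T)/T$ is finite \'etale. See \cite[XII, 5.4; XXII, 5.8.3]{SGA3} and \cite[3.2.6, 3.2.8, 3.3.5]{Con14}.
\item\label{f-borel} The Borel subgroups of $G$ are parametrized by a smooth projective $A$-scheme $\Bor(G)$ \cite[XXII, 5.8.3]{SGA3}. It has an $A$-point if $A$ is a finite field, by Lang's theorem \cite[16.6]{Bor91}.
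\item\label{f-opp} Borel subgroups $B$ and $C$ are \emph{opposite} if $B\cap C$ is a maximal torus. Since the base is affine, every Borel subgroup has an opposite. Being opposite can be checked on geometric fibers, where it means that $B$ and $C$ share no root with respect to a maximal torus contained in both. So it is equivalent to
\[
\Lie(\mathrm{rad}^u B)+\Lie C=\Lie G,
\]
and the sum is then direct. See \cite[XXII, \S5.9; XXVI, 2.3, 4.3.2]{SGA3}.
\item\label{f-split} Over a strictly Henselian local ring, tori and reductive groups are split \cite[XXII, 2.3]{SGA3}. Over a Noetherian normal domain, every torus is split by a connected finite \'etale Galois cover \cite[X, 5.16]{SGA3}.
\end{enumerate}
\end{conv}

\section{Regular elements and maximal tori}\label{sec-regular}

In this section, we recall how an element of the Lie algebra determines a maximal torus. We work with adjoint groups so that no characteristic has to be excluded.

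Let $G$ be an adjoint semisimple group scheme of constant rank $r$ over a ring $A$, and put $\fg=\Lie G$. The \emph{discriminant} $\delta(x)$ of $x\in\fg$ is the coefficient of $t^r$ in $\det(t-\ad x)$. This is a polynomial function on $\fg$ whose formation commutes with base change. We call $x$ \emph{regular} if $\delta(x)$ is a unit. The regular elements form an open subscheme $\fg^{\reg}$ of the vector bundle $\fg$.

\begin{lemma}\label{regular}
Let $G$ be as above.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{reg-a} If $A$ is local with infinite residue field, then the Lie algebra of every maximal torus of $G$ contains a regular element.
\item\label{reg-b} For an $A$-algebra $A'$ and an $x\in\fg^{\reg}(A')$, there is a unique maximal torus $T_x\subset G_{A'}$ with $x\in\Lie T_x$. In particular, $x\mapsto T_x$ is a morphism $\fg^{\reg}\to\Tor(G)$.
\end{enumerate}
\end{lemma}

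\begin{proof}
For a maximal torus $T$ over an algebraically closed field, with $\ft=\Lie T$, the root decomposition gives
\begin{equation}\label{disc}
\textstyle\delta|_{\ft}=\prod_{\alpha}d\alpha,\qquad\text{where $\alpha$ runs over the roots.}
\end{equation}
As $G$ is adjoint, every root belongs to a basis of the character lattice, so no $d\alpha$ vanishes. In the setting of \ref{reg-a}, the restriction of $\delta$ to the Lie algebra of the torus thus has nonzero reduction. It takes a nonzero value over the infinite residue field, and \ref{reg-a} follows by lifting.

For \ref{reg-b}, let $X$ be the scheme of pairs $(T,x)$ with $T$ a maximal torus and $x\in\Lie T$ regular. It is open in a vector bundle of rank $r$ over $\Tor(G)$, so it is smooth over $A$ of the same relative dimension as $\fg$. We must show that the projection $q\colon X\to\fg^{\reg}$ is an isomorphism. It suffices to show that $q$ is \'etale and bijective on each geometric fiber, so let $A$ be an algebraically closed field.

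For $(T,x)\in X(A)$, the operator $\ad x$ is diagonalizable, and by \eqref{disc} its kernel is $\ft$. Hence $\fg=[\fg,x]\oplus\ft$, so the map $(g,y)\mapsto\Ad(g)y$ from $G\times(\ft\cap\fg^{\reg})$ to $\fg^{\reg}$ has surjective differential at $(1,x)$. This map factors through $q$, which is therefore \'etale at $(T,x)$. The centralizer of $x$ in $G$ contains $T$ and has Lie algebra $\ft$. So $T$ is its identity component, and $q$ is injective.

Finally, let $x$ be any regular element. Its semisimple part $x_s$ lies in the Lie algebra $\ft$ of some maximal torus \cite[11.8]{Bor91}, and $\delta(x_s)=\delta(x)\neq0$. Thus $x\in\ker(\ad x_s)=\ft$, and $q$ is surjective.
\end{proof}

\section{Construction of common maximal tori}\label{sec-common}

Let $A$ be a domain and $H$ a reductive group over its fraction field. A \emph{reductive $A$-model} of $H$ is a reductive $A$-group scheme whose generic fiber is identified with $H$. A \emph{common maximal torus} of two such models is a maximal torus of $H$ that extends to a maximal torus of each. This section proves the following theorem.

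\begin{thm}\label{common}
For a semilocal Dedekind domain $R$ with fraction field $K$, any two reductive $R$-models $G_1,G_2$ of a reductive $K$-group $H$ have a common maximal torus.
\end{thm}

We first treat quasi-split groups over a discrete valuation ring, then all groups over a complete one. Throughout, we view $\fg_i=\Lie G_i$ as a lattice in $\fh=\Lie H$.

\begin{prop}\label{quasisplit}
For a discrete valuation ring $O$ with fraction field $F$ and a reductive $F$-group $H$ that has a Borel subgroup, any two reductive $O$-models $G_1,G_2$ of $H$ have a common maximal torus.
\end{prop}

\begin{proof}
Since $\Bor(G_i)$ is proper, every Borel subgroup $B\subset H$ extends uniquely to a Borel subgroup $B_i\subset G_i$. It suffices to find $B$ and $C$ such that $B_i$ and $C_i$ are opposite for both $i=1$ and $i=2$. Then $B\cap C$ extends to the maximal tori $B_i\cap C_i$.

Put $\fu_B=\Lie(\mathrm{rad}^uB)$. Put $M_1=\fg_1$ and $M_2=a\fg_2$, with $a\in F^\times$ chosen so that $M_2\subset M_1$. The modules $\Lie(\mathrm{rad}^uB_i)$ and $\Lie C_i$ are direct summands of $\fg_i$, so they equal $\fu_B\cap\fg_i$ and $(\Lie C)\cap\fg_i$. For the projection $p\colon\fh\to\fh/\Lie C$, the criterion in \ref{conv}\ref{f-opp} therefore reads
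\begin{equation}\label{criterion}
\text{$B_i$ and $C_i$ are opposite}\quad\Longleftrightarrow\quad p(\fu_B\cap M_i)=p(M_i).
\end{equation}
When this holds for some $i$, the map $p$ is injective on $\fu_B$.

Choose $B$ so as to minimize the nonnegative integer
\[
\ell(B)=\length_O\bigl((\fu_B\cap M_1)/(\fu_B\cap M_2)\bigr).
\]
Next choose $C$ with $C_1$ opposite to $B_1$, and then $B'$ with $B'_2$ opposite to $C_2$. By \eqref{criterion},
\[
p(\fu_B\cap M_2)\ \subset\ p(M_2)=p(\fu_{B'}\cap M_2)\ \subset\ p(\fu_{B'}\cap M_1)\ \subset\ p(M_1)=p(\fu_B\cap M_1).
\]
As $p$ is injective on $\fu_B$ and on $\fu_{B'}$, the whole chain has colength $\ell(B)$ and the middle inclusion has colength $\ell(B')$. Since $\ell(B')\geq\ell(B)$, the first inclusion is an equality. By \eqref{criterion}, $B_2$ and $C_2$ are opposite as well.
\end{proof}

\begin{prop}\label{complete}
For a complete discrete valuation ring $O$ with fraction field $F$, any two reductive $O$-models $G_1,G_2$ of an adjoint semisimple $F$-group $H$ have a common maximal torus.
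\end{prop}

\begin{proof}
Let $k$ be the residue field. If $k$ is finite, then $\Bor(G_1)$ has a $k$-point by \ref{conv}\ref{f-borel}, and this point lifts to $O$ by Hensel's lemma. So Proposition \ref{quasisplit} applies.

Suppose that $k$ is infinite, and consider the lattice $\Lambda=\fg_1\cap\fg_2$. The discriminants of $\fg_1$ and $\fg_2$ are both restrictions of the discriminant $\delta$ of $\fh$. In particular, in a basis of $\Lambda$, the function $\delta$ is a polynomial $f$ with coefficients in $O$. We claim that $f$ has nonzero reduction over $k$.

Let $\wt O$ be the strict Henselization of $O$. By \ref{conv}\ref{f-split} and Proposition \ref{quasisplit}, there are maximal tori $T_i\subset(G_i)_{\wt O}$ with the same generic fiber $T$. Both are split, so inside $\Lie T$ their Lie algebras are both equal to $X_*(T)\otimes_{\mathbb Z}\wt O$. As $\wt O$ is flat over $O$, we get
\[
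\Lie T_1=\Lie T_2\ \subset\ (\fg_1\otimes_O\wt O)\cap(\fg_2\otimes_O\wt O)=\Lambda\otimes_O\wt O.
\]
By Lemma \ref{regular}\ref{reg-a}, the polynomial $f$ then takes a unit value on $\Lambda\otimes_O\wt O$. This proves the claim.

Since $k$ is infinite, the claim gives an $x\in\Lambda$ with $\delta(x)\in O^\times$. This $x$ is regular in both $\fg_1$ and $\fg_2$, so by Lemma \ref{regular}\ref{reg-b} it determines a maximal torus of $G_1$ and one of $G_2$. By the uniqueness in that lemma, they have the same generic fiber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{common}]
By \ref{conv}\ref{f-tori}, we may assume that the groups are adjoint. For a maximal ideal $v\subset R$, let $R_v$ be the completion and $K_v$ its fraction field. The scheme $\Tor(G_i)$ is affine of finite type over $R$, so a point of it is integral exactly when finitely many coordinates are. Hence
\[
\Omega_v=\Tor(G_1)(R_v)\cap\Tor(G_2)(R_v)
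\]
is open in $\Tor(H)(K_v)$ for the $v$-adic topology. It is nonempty by Proposition \ref{complete}.

By Lemma \ref{regular}, the map $x\mapsto T_x$ from $\fh^{\reg}(K_v)$ to $\Tor(H)(K_v)$ is continuous and surjective. So the preimage of $\Omega_v$ is a nonempty open subset of $\fh\otimes_KK_v$. There are finitely many $v$, and $K$ is dense in $\prod_vK_v$, so some $x\in\fh$ lies in all of these preimages. For $i=1,2$, the coordinates of $T_x\in\Tor(G_i)(K)$ are then integral at every $v$. Thus $T_x\in\Tor(G_i)(R)$.
\end{proof}

\begin{rem}
Finite residue fields do need separate treatment in Proposition \ref{complete}. Take $G_1=\mathrm{PGL}_3$ over $\mathbb Z_2$, and let $G_2$ be its conjugate by $\mathrm{diag}(1,2,4)$. Every element of $\fg_1\cap\fg_2$ is triangular modulo $2$, so it has a repeated eigenvalue in $\mathbb F_2$ and is not regular in $\fg_1$.
\end{rem}

\section{Reductions: twisting and passage to tori}\label{sec-reduction}

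We now use Theorem \ref{common} to reduce Theorem \ref{main} to tori. For a $G$-torsor $E$, the group scheme $\Aut_G(E)$ is \'etale locally isomorphic to $G$, so it is reductive.

\begin{prop}\label{reduction}
For a reductive $R$-group scheme $G$, a $G$-torsor $E$ over $R$ and a point $e\in E(K)$, there are a maximal torus $T\subset G$ and a $T$-subtorsor $Q\subset E$ over $R$ such that $e\in Q(K)$.
\end{prop}

\begin{proof}
Put $G'=\Aut_G(E)$. A local section $s$ of $E$ gives an isomorphism $\iota_s\colon G\to G'$, characterized by $\iota_s(g)(s)=sg$. It satisfies $\iota_{sh}(g)=\iota_s(hgh^{-1})$. Through $\iota_e$, we regard $G'$ as a second reductive model of $G_K$. Theorem \ref{common} gives maximal tori $T\subset G$ and $T'\subset G'$ with $\iota_e(T_K)=T'_K$.

Let $P\subset E$ be the subscheme of those $s$ for which $\iota_s(T)=T'$. Maximal tori are conjugate \'etale locally, so $P$ is an $N_G(T)$-torsor, and $e\in P(K)$. The quotient $P/T$ is a torsor under the Weyl group, so it is finite over $R$. As $R$ is normal, the image of $e$ in $(P/T)(K)$ extends to an $R$-point of $P/T$. We take for $Q$ the fiber of $P\to P/T$ over this point.
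\end{proof}

\begin{cor}\label{suffices}
Theorem \ref{main} holds if every generically trivial torsor under an $R$-torus is trivial.
\end{cor}

\begin{proof}
Let $E_1$ and $E_2$ be $G$-torsors that are isomorphic over $K$. Then $\Isom_G(E_1,E_2)$ is a torsor under the reductive group scheme $\Aut_G(E_1)$, and it has a $K$-point. By Proposition \ref{reduction}, it contains a generically trivial torsor under a torus. By assumption, the latter has an $R$-point, which is an isomorphism $E_1\simeq E_2$.
\end{proof}

\section{The case of tori}\label{sec-tori}

The remaining statement is a special case of \cite[Thm.~4.1]{CTS87}. In dimension one it has a direct proof, which we include.

\begin{prop}\label{tori}
For an $R$-torus $T$, the map $H^1_{\et}(R,T)\to H^1_{\et}(K,T)$ is injective.
\end{prop}

\begin{proof}
Let $R'/R$ be a connected finite \'etale Galois cover that splits $T$, with group $\Gamma$ and fraction field $K'$. Then $R'$ is a semilocal Dedekind domain. Both $R'$ and $K'$ have trivial Picard group, so the map in question is
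\[
H^1(\Gamma,Y\otimes_{\mathbb Z}R'^{\times})\to H^1(\Gamma,Y\otimes_{\mathbb Z}K'^{\times}),\qquad\text{where } Y=X_*(T_{R'}).
\]
It suffices to show that $R'^\times$ is a direct summand of the $\Gamma$-module $K'^\times$.

Let $\fn\subset R'$ be a maximal ideal and $D\subset\Gamma$ its stabilizer. By Galois descent, $\fn$ is extended from an ideal of $R'^D$. This ring is again a semilocal Dedekind domain, hence principal, so $\fn$ has a $D$-invariant generator $\pi_{\fn}$. Choose such a generator for one $\fn$ in each $\Gamma$-orbit, and put $\pi_{\gamma\fn}=\gamma(\pi_{\fn})$ for $\gamma\in\Gamma$. The elements so obtained generate a $\Gamma$-stable subgroup of $K'^\times$. By unique factorization, it is a complement to $R'^\times$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Corollary \ref{suffices} with Proposition \ref{tori}.
\end{proof}

\section{Uniqueness of reductive models}

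Guo \cite{Guo22} deduced the uniqueness of reductive models from Theorem \ref{main} by studying outer automorphisms. It also follows directly from the existence of a common torus.

\begin{cor}
Any two reductive $R$-models $G_1,G_2$ of a reductive $K$-group $H$ are isomorphic.
\end{cor}

\begin{proof}
Let $T$ be a common maximal torus, with extensions $T_i\subset G_i$. Choose a connected finite \'etale Galois cover $R'/R$ that splits $T_1$ and $T_2$. Since $R'$ has trivial Picard group, both pairs $(G_i,T_i)$ are split over $R'$. Their root data, with the Galois action, are those of $(H,T)$. So the identity of $T$ extends to an isomorphism $\varphi\colon T_1\to T_2$ that respects the root data.

The isomorphism theorem \cite[6.1.17]{Con14} says that, for split groups, such a $\varphi$ extends to an isomorphism of groups, uniquely up to the faithful action of the adjoint torus. Hence the isomorphisms $G_1\to G_2$ extending $\varphi$ form a torsor under the $R$-torus $T_1/Z(G_1)$. The identity of $H$ is a $K$-point of this torsor, so it has an $R$-point by Proposition \ref{tori}.
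\end{proof}

\end{document}
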